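# The rank 5/2 Whittaker state beyond formal series: growth of descendants, Stokes automorphisms, and Borel sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iorgov, Iwaki, Lisovyy and Zhuravlov constructed the rank $\frac52$ Whittaker state of the Virasoro algebra as a formal power series. We study it analytically, for every complex central charge and every value of the monodromy parameter. We prove that each descendant coefficient of the state has a Borel transform holomorphic in a plane cut along four explicit rays, and that the state always diverges. For the associated conformal block we compute the jumps across the cuts, which are quantum dilogarithms of shift operators. We deduce the large order behavior of the block and prove its Borel summability in an open set of directions.

## 1 Introduction

### 1.1 Motivation

The Painlevé I tau function is a Fourier series built from a $c=1$ irregular conformal block of rank $\frac52$, introduced by Poghosyan and Poghossian [2]. Iorgov, Iwaki, Lisovyy and Zhuravlov [1, Theorem 3.4] proved that the underlying Whittaker state exists and is unique as a formal series in a parameter $\varepsilon$. They also determined which descendants can occur at each order.

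That theorem does not control the size of the coefficients. It leaves open how fast they grow, where the Borel singularities lie, and whether the block can be resummed to a function. We address these questions for all complex values of the central charge $c=13-6\beta^2-6\beta^{-2}$ and of the monodromy parameter $\nu$.

### 1.2 Growth of descendants

Put $s=1/(60\varepsilon^2)$. Theorem 2.1 shows that the Borel transform in $s$ of every descendant coefficient is holomorphic away from the four rays starting at $\pm\beta^{\pm1}$. In particular, the order $k$ coefficients satisfy
$$\limsup_{k\to\infty}\bigl|G^{[k]}_{\lambda;m_0,m_1}/\Gamma(k/2)\bigr|^{2/k}\le 60\max(|\beta|,|\beta|^{-1}).\tag{1.1}$$
The coefficients of the conformal block attain this rate for every $(c,\nu)$.

### 1.3 Stokes automorphisms and Borel sums

Theorem 2.2 gives all jumps of the Borel transform of the block in closed form, and Corollary 2.3 converts them into large order asymptotics. Theorem 2.4 shows that for every $c$ the block has a Borel sum, holomorphic in a sector of opening greater than $\pi$.

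The proofs rest on one characterization: the Whittaker state is an eigenvector of the monodromy of a BPZ equation around a double turning point. In the Borel plane this becomes a Volterra equation. Each of the two degenerate fields gives such an equation, and each equation controls the two rays on which the other gives no information.

### 1.4 Comments on related works

Nagoya [4] extended formal existence and uniqueness to all integer and half-integer ranks. Cheng, Haghighat and Senghaas [5] proved the conjectures of [1] relating the block to Painlevé I and to the refined holomorphic anomaly equation, together with the refined conifold gap. These results concern formal series or a fixed genus.

The jump formula was predicted for the genus expansion, by Iwaki and Mariño [6] at $c=1$ and by Alexandrov, Mariño and Pioline [7] in the refined case. Theorem 2.2 proves its counterpart for the expansion at fixed $\nu$, up to the convention for labeling the two sides of a cut. In [1, Appendix C] and [8], summability is an assumption. For special solutions of Painlevé I, rigorous Stokes constants and large order results are in [9, 10].

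Several ideas below are borrowed. Probing irregular states by degenerate fields goes back to Gaiotto and Teschner [11]. Relations (3.5) are an operator version of Sibuya's relations [12] and have the form of the $A_2$ quantum cluster relations [13]; see also [14] for quantum Stokes matrices. We also use Olver's progressive paths, the estimates of Ovsyannikov and Nagumo, and the principle behind Écalle's bridge equation.

### 1.5 Further questions

- We prove summability in an open set of directions. We do not know whether it holds in every non-singular direction.
- The jump formula and summability are proved for the block and for the pairings of the state with the vacuum module. For individual descendant coefficients we prove only Theorem 2.1.
- The genus expansion at fixed $\nu/s$ is not treated.

### 1.6 Outline of the paper

Section 2 states the results and derives the monodromy characterization. Section 3 constructs the Stokes operators of the BPZ equation. Section 4 analyzes the block in the Borel plane. Appendix A treats the descendant coefficients, and Appendix B proves summability.

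## 2 Whittaker state and conformal block

### 2.1 General setup

Let $\mathcal V_\nu$ be the Virasoro module of central charge $c$ induced from a vector $|J\rangle$ with
$$L_2|J\rangle=-\nu|J\rangle,\qquad L_3|J\rangle=0,\qquad L_4|J\rangle=\tfrac14|J\rangle,\qquad L_{n>4}|J\rangle=0.$$
It has the basis $\mathbb L_{-\lambda}L_0^{m_0}L_1^{m_1}|J\rangle$, where $\lambda$ is a partition and $\mathbb L_{-\lambda}=L_{-\lambda_1}L_{-\lambda_2}\cdots$. Let $\langle0|$ extract the coefficient of $|J\rangle$, so that $\langle0|L_n=0$ for $n\le1$.

By [1, Theorem 3.4], there is a unique series
$$|\Psi\rangle=\sum_{k\ge0}\varepsilon^k\sum_{\lambda,m_0,m_1}G^{[k]}_{\lambda;m_0,m_1}\mathbb L_{-\lambda}L_0^{m_0}L_1^{m_1}|J\rangle,\qquad\langle0|\Psi\rangle=1,$$
on which $L_3,L_4,L_5,L_{n>5}$ act by $0,\frac14,\varepsilon,0$. Its coefficients vanish unless $k-|\lambda|-2m_0-m_1\in2\mathbb Z_{\ge0}$. We collect them into
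$$G_{\lambda,m}(\varepsilon,h)=\sum_{k,m_0}G^{[k]}_{\lambda;m_0,m}\,h^{m_0}\varepsilon^k .$$
The conformal block $\mathcal F$ is defined in [1, §3.4] by
$$30\varepsilon^3\partial_\varepsilon\ln\mathcal F=\langle0|(L_2+\nu)|\Psi\rangle=\tfrac c2G_{(2),0}(\varepsilon,0)+\tfrac12G_{\emptyset,2}(\varepsilon,2)-\nu\bigl(G_{\emptyset,0}(\varepsilon,2)-1\bigr).\tag{2.1}$$
It has the form
$$\mathcal F=\varepsilon^{\nu^2+(19-7c)/360}F(s|\nu),\qquad F(s|\nu)=\sum_{k\ge0}F_k(\nu)s^{-k},\qquad F_0=1.$$
Here $s=1/(60\varepsilon^2)$, so that $30\varepsilon^3\partial_\varepsilon=-\partial_s$. This $s$ differs from that of [1] by a constant factor. We also write
$$\kappa=\beta^2,\qquad q=e^{i\pi\kappa},\qquad S=\beta s,\qquad\Omega=\{\pm\beta,\pm\beta^{-1}\},\qquad\mathbb D=\mathbb C\setminus\bigcup_{\omega\in\Omega}\omega[1,\infty).$$
Elements of $\Omega$ are counted with multiplicity. The state depends on $\beta$ only through $c$, so any element of $\Omega$ may play the role of $\beta$.

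### 2.2 Statement of results

Call $\sum f_ks^{-k}$ *Borel regular* in a star-shaped domain if $\sum f_kz^k/k!$ converges near $0$ and extends holomorphically to that domain. It is classical that $k!$ may be replaced by $\Gamma(k+A)$ with $\Re A>0$, and that the property is preserved by products, inversion and exponentiation.

**Theorem 2.1.** *For all $c,\nu\in\mathbb C$, the series $F$ and all series $\varepsilon^{-|\lambda|-m}G_{\lambda,m}(\varepsilon,h)$ are Borel regular in $\mathbb D$, with Borel transforms entire in $h$. In particular, (1.1) holds. For $F$, and for at least one of the three series in (2.1), the radius of convergence of the Borel transform is exactly $\min(|\beta|,|\beta|^{-1})$.*

To describe the jumps, fix any $a\in\mathbb C$ and put $A=a+\nu^2/2$. Consider the following series and its termwise inverse Laplace transform:
$$Z_\nu=s^{-a}\varepsilon^{\nu^2}e^{\nu s}F(s|\nu),\qquad\hat Z_\nu(z)=60^{-\nu^2/2}\sum_{k\ge0}F_k(\nu)\frac{(z+\nu)^{A+k-1}}{\Gamma(A+k)}.$$
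For $\omega\in\Omega$, define a shift operator in $\nu$ by
$$(\mathsf X_\omega f)_\nu=\frac{\sqrt{2\pi}\;\omega^{\mu_\omega}}{\Gamma(\frac12+\mu_\omega)}\,f_{\nu-\omega},\qquad\mu_\omega=\omega\nu-\frac{\omega^2}2.$$
Let $\theta$ be the argument of a cut, and let $\Omega_\theta$ consist of the elements of $\Omega$ with that argument. There is one such element if $\kappa\notin\mathbb R$, and two otherwise. On the line $z=-\nu+re^{i\theta}$, let $\hat Z^\pm_\nu$ be the boundary values from $\arg(z+\nu)=\theta\pm0$ for $r>0$, and zero for $r<0$. All powers are taken with argument $\theta$.

**Theorem 2.2.** *For all $c,\nu\in\mathbb C$, the functions $\hat Z_\nu^\pm$ extend holomorphically across every point with $r>0$ at which $z+\nu$ is not a sum of elements of $\Omega_\theta$. At such points*
$$\hat Z^+=\exp\Bigl(\sum_{\omega\in\Omega_\theta}\sum_{n\ge1}\frac{(-1)^n\,\mathsf X_\omega^n}{2i\,n\sin(\pi n\omega^2)}\Bigr)\hat Z^-.\tag{2.2}$$
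*The right side is a finite sum at each $z$. For rational $\kappa$ it is understood as its limit in $\beta$, which exists.*

For $\beta>0$ and $\theta=0$, multiply $Z_\nu$ by the conifold factor $\Gamma_\beta^{-1}\bigl(\frac{\beta+\beta^{-1}}2+\nu\bigr)$ of [1, §5.3]. Then $\mathsf X_\omega$ becomes the pure shift $e^{-\omega\partial_\nu}$, and (2.2) becomes the expansion of Faddeev's quantum dilogarithm.

**Corollary 2.3.** *Let $\kappa\ne\pm1$. For every $N$, as $k\to\infty$,*
$$F_k(\nu)=\sum_\omega\omega^{-k}\Bigl[\frac{60^{\mu_\omega}\sum_{j<N}\omega^jF_j(\nu-\omega)\,\Gamma(k+\mu_\omega-j)}{2\sqrt{2\pi}\,\sin(\pi\omega^2)\,\Gamma(\frac12+\mu_\omega)}+O\bigl(\Gamma(k+\mu_\omega-N)\bigr)\Bigr],$$
*where $\omega$ runs over the elements of $\Omega$ of smallest modulus.*

For example, at $c=-2$ and $\nu=0$, the coefficients listed in [1] give $F_4\approx0.64$. The formula gives $0.70$ for $N=1$ and $0.61$ for $N=2$.

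**Theorem 2.4.** *For all $c,\nu\in\mathbb C$, the series $F$ is Borel summable in a non-empty open set of directions. If $\Re c\ne13$, this set contains the directions of $i\omega$ for all $\omega\in\Omega$.*

We will use two standard facts.

- *Watson's theorem* [15]. Suppose a holomorphic function has a Gevrey-1 expansion in a sector of opening $\pi+2\delta$. Then the Borel transform of the expansion is holomorphic in the dual sector of opening $2\delta$, has exponential growth in closed subsectors, and has the function as its Laplace transform.
- *Hartogs' lemma* [16]. Suppose $\sum f_k(\beta)z^k$ is holomorphic near $U\times\{0\}$ and has radius of convergence at least $\rho$ for almost every $\beta\in U$. Then it is holomorphic in $U\times\{|z|<\rho\}$. The usual proof, by the sub-mean value inequality and Fatou's lemma, allows the exceptional null set.

### 2.3 Degenerate field

For $n\ge3$ put $\tilde L_n=L_n-\frac14\delta_{n,4}$. These operators satisfy the same commutation relations as $L_n$. By [3, Lemma 2.22], recalled in [1, Appendix A.2], the functionals $\langle0|\tilde L_{\lambda_1+2}\tilde L_{\lambda_2+2}\cdots$ pair with the basis of $\mathcal V_\nu$ through a triangular matrix with non-zero diagonal. They are therefore dual to a basis $e_\lambda$ of $\mathcal V_\nu$, which depends polynomially on $c$ and $\nu$.

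Let $D_n$, $n\ge3$, be operators on scalar formal series with $[D_m,D_n]=(n-m)D_{m+n}$. Suppose that $D_\lambda=\cdots D_{\lambda_2+2}D_{\lambda_1+2}$ tends formally to zero. Pairing with the above functionals shows that
$$\tilde L_n\Xi=D_n\Xi\ \ (n\ge3),\quad\langle0|\Xi=f\qquad\Longleftrightarrow\qquad\Xi=\sum_\lambda e_\lambda D_\lambda f.\tag{2.3}$$
In this case $\langle0|L_2\Xi=\mathsf Nf$, where
$$\mathsf N=\sum_\lambda\langle0|L_2e_\lambda\,D_\lambda=-\nu+D_3^2-2\nu D_4+(\text{terms with }|\lambda|\ge3).\tag{2.4}$$
The displayed terms are found by evaluating on $|J\rangle$, $L_1|J\rangle$, $L_1^2|J\rangle$ and $L_0|J\rangle$. The choice $D_n=\varepsilon\delta_{n,5}$, $f=1$ gives $|\Psi\rangle$.

Put $L_\varepsilon=L_2-2\varepsilon L_1+6\varepsilon^2L_0$. The commutation relations show that $(L_\varepsilon+\partial_s)|\Psi\rangle$ satisfies the same eigenvalue equations as $|\Psi\rangle$. By (2.3) it equals $\langle0|L_2|\Psi\rangle\,|\Psi\rangle$. This recovers a result of [4, 5]:
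$$L_\varepsilon|I_\nu\rangle=-\partial_s|I_\nu\rangle,\qquad|I_\nu\rangle=e^{\nu s}\mathcal F\,|\Psi\rangle.\tag{2.5}$$

*Remark 2.5.* By (2.5) and induction on the length of a Virasoro monomial $u$, we have $\langle0|u|I_\nu\rangle=D_u(e^{\nu s}\mathcal F)$, with $D_u\in\mathbb C[\varepsilon][\partial_s]$ independent of $\nu$. Since $a$ is arbitrary, Theorems 2.2 and 2.4 extend to all these matrix elements.

**Lemma 2.6.** *Let $\nu'=\nu-\frac\beta2$, $\Delta=\frac34\kappa-\frac12$, $m=\frac{\kappa-1}2-\beta\nu$ and $\ell_n=-x^{1-n}\partial_x+(n-1)\Delta x^{-n}$. There is a map $\Phi(x):\mathcal V_{\nu'}\to e^{\beta x^2/4}x^m\,\mathcal V_\nu((x^{-1}))$ with $[L_n,\Phi]=\ell_n\Phi$, with $\langle0|\Phi|J\rangle=e^{\beta x^2/4}x^m(1+O(x^{-1}))$, and with*
$$\kappa^{-1}\partial_x^2\Phi=\sum_{n\le1}x^{n-2}L_n\Phi+\Phi\sum_{n\ge2}x^{n-2}L_n.\tag{2.6}$$

*Proof.* First let $\Delta$ be arbitrary (cf. [3, Theorem 2.12]). Since $\mathcal V_{\nu'}$ is induced, giving $\Phi$ amounts to giving $\Xi=\Phi|J\rangle$ with $\tilde L_n\Xi=\ell_n\Xi$ for $n\ge3$ and $(L_2-\ell_2+\nu')\Xi=0$. If the first equations hold, the left side of the last one satisfies them too. By (2.3), the only condition is therefore $(\mathsf N-\ell_2+\nu')f=0$, where $f=\langle0|\Xi$.

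By (2.4), this operator maps $e^{\beta x^2/4}x^j$ to
$$e^{\beta x^2/4}x^{j-2}\bigl(j-m_\Delta+O(x^{-1})\bigr),\qquad m_\Delta=\Delta-\tfrac\kappa4-\beta\nu.$$
So a solution exists, and every non-zero solution has leading exponent exactly $m_\Delta$.

For $\Delta=\frac34\kappa-\frac12$, the difference of the two sides of (2.6) is the level 2 null field, a vertex operator of weight $\Delta+2$. Its function $f$ is $e^{\beta x^2/4}O(x^{m+1})$, whereas $m_{\Delta+2}=m+2$. Hence it vanishes. $\square$

### 2.4 Whittaker state from monodromy

By (2.5) and (2.6), the vector $\Xi=\Phi(x)|I_{\nu'}\rangle$ satisfies
$$\kappa^{-1}\partial_x^2\Xi=\Bigl[\varepsilon x^3+\frac{x^2}4-\partial_s+2\varepsilon(\partial_x+L_1)-6\varepsilon^2(x\partial_x+\Delta+L_0)+\sum_{n\le1}x^{n-2}L_n\Bigr]\Xi .$$
Take $X=4\varepsilon x$ and $S$ as independent variables, and put
$$\sigma=\tfrac14(1+X)^{3/2}(3X-2),\qquad\sigma'=\tfrac{15}8X\sqrt{1+X}.$$
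The vacuum component $\psi=\langle0|\Xi$ then solves
$$\partial_X^2\psi=\Bigl[S^2\sigma'^2+\kappa\Bigl(-\tfrac{15}4S\partial_S+\tfrac{3X+1}2\partial_X-\tfrac38\Delta\Bigr)\Bigr]\psi.\tag{2.7}$$
After division by $W=X^{(\kappa-1)/2}(1+X)^{-1/4}e^{S\sigma}$, the scalar and vector equations become $\mathsf L\phi=0$ and $\mathsf L\boldsymbol\phi=\kappa\mathsf P\boldsymbol\phi$, where
$$\mathsf L=\partial_X^2+(2S\sigma'+p)\partial_X+\tfrac{15}4\kappa S\partial_S+b,\tag{2.8}$$
$$\mathsf P=\frac{X^{-1}+\frac12}{4\varepsilon}L_1+\bigl(X^{-2}-\tfrac38\bigr)L_0+\sum_{k\ge1}(4\varepsilon)^kX^{-k-2}L_{-k}.$$
The functions $p$ and $b$ are rational in $X$, with finite poles only at $0$ and $-1$. At infinity, $p=O(X)$ and $b=O(1)$.

In the coordinate $y=(1+X)^{-1/2}$, the equation $\mathsf L\phi=0$ reads
$$\partial_y\phi=\frac{2\kappa}{1-y^2}\,\partial_S\phi+S^{-1}\mathsf D\phi.\tag{2.9}$$
Here $\mathsf D$ is a second order operator in $y$ whose coefficients are holomorphic for $y\ne\pm1$. Since $S^{-1}\mathsf P=O(\varepsilon)$, a formal solution of either equation is determined by its value at $y=0$.

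Multiplying solutions by a power of $s$ only shifts $\Delta$ in (2.7). From now on we treat $\Delta$ as a free parameter.

**Proposition 2.7.** *For every $a$ there is a value of $\Delta$, independent of $\nu$, with the following property. The formal solutions with values $Z_\nu$ and $Z_\nu|\Psi\rangle$ at $y=0$ are multiplied by $e^{\mp2\pi i\beta\nu}$ along the positive loop around $y=\pm1$.*

*Proof.* We start from $\psi$ above, with $\Delta$ as in Lemma 2.6. Since $S\sigma=-\frac S2+\frac\beta4x^2(1+O(X))$, we have, for some exponent $\gamma$,
$$\phi=\psi/W=e^{\nu s}\varepsilon^\gamma X^{-\beta\nu}H,\qquad H=\sum H_{ij}X^ix^j\in\mathbb C((x^{-1}))[[X]],\qquad H_{00}\ne0.$$
Because $15SX^2=4\beta x^2$, the equation $\mathsf L\phi=0$ expresses $(i+j)H_{ij}$ through the $H_{i'j}$ with $i'<i$ and the $H_{i',j+2}$ with $i'\le i$. If some $H_{ij}$ with $j>0$ were non-zero, taking $i$ minimal and then $j$ maximal would give a contradiction. So $H\in\mathbb C[[X,x^{-1}]]$.

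We may therefore re-expand $H$ in $\varepsilon$ at fixed $X$. Its coefficients are Laurent series in $X$ that solve first order equations with a regular singular point, so they converge. Thus $\phi$ is a formal solution of (2.9) with monodromy $e^{-2\pi i\beta\nu}$ around $y=1$.

To find its value at $y=0$, apply (2.3) to $\Xi$ with $D_n=\ell_n+\varepsilon\delta_{n,5}$. For $n\ge3$, the operator $W^{-1}\ell_nW$ preserves the above class of series and raises the order in $x^{-1}$ by $n-2$. So (2.3) and (2.4) survive the re-expansion. This operator also has coefficients that are rational in $y$ and vanish at $y=0$. Consequently $\Xi/W$ has the same monodromy as $\phi$, and at $y=0$
$$\Xi/W=\phi\,|\Psi\rangle,\qquad W^{-1}\mathsf N\psi=\langle0|L_2|\Psi\rangle\,\phi.$$

On the other hand, (2.5) gives $L_\varepsilon\Xi=(\ell_2-2\varepsilon\ell_1+6\varepsilon^2\ell_0-\partial_s|_x)\Xi$. In the variables $(X,s)$, its vacuum component is
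$$\mathsf N\psi=\Bigl[-\partial_s+\frac1s\Bigl(\frac\sigma{\sigma'}\partial_X+\frac\Delta{60}(16X^{-2}-6)\Bigr)\Bigr]\psi.$$
The operator on the right commutes with $e^{S\sigma}$. After conjugation by $W$ it reduces at $y=0$ to $-\partial_s+(\frac\kappa8-\frac14)s^{-1}$. Comparison with (2.1) gives $\phi|_{y=0}=\mathrm{const}\cdot s^{\kappa/8-1/4}e^{\nu s}\mathcal F$, with a non-zero constant.

Up to a constant, this differs from $Z_\nu$ by a power of $s$ that does not depend on $\nu$. We absorb that power into $\Delta$. The statement at $y=-1$ follows from the symmetry $(\beta,y)\mapsto(-\beta,-y)$. $\square$

## 3 Stokes operators

We say that a function of $S$ is defined *near the direction* $\varphi\in\mathbb R$ if it is holomorphic in some sector $|\arg S-\varphi|<\delta$, $|S|>R$. Such sectors will be shrunk without mention. We write $\|f\|_\rho$ for the maximum of $|f|$ on the disc of radius $\rho$ centered at $S$. The operators constructed below are holomorphic in $(\kappa,\Delta)\in\mathbb C^2$, and all estimates are locally uniform in the parameters.

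### 3.1 Integral equations

The Cauchy problem in $X$ for (2.7) is an integral equation with kernel $O(|X-X'|)$. By Cauchy's inequalities, its $n$th iterate is bounded by $C^n(|S|^2+n|S|)^n/(2n)!$. So holomorphic Cauchy data determine a unique solution, entire in $X$. On compact sets it is bounded by $e^{C|S|}$ times the norm $\|\cdot\|_1$ of the data.

Call a path *progressive* if $|\arg(S\,d\sigma)|\le\frac\pi2-\delta$ on it. We use such paths only where $|p|+|\sigma''/\sigma'|$ is small compared with $|S\sigma'|$. Put
$$K(X,X')=\int_{X'}^X\exp\Bigl(-\int_{X'}^{X''}(2S\sigma'+p)\Bigr)dX''.$$
The integrand decays exponentially in $|S|$ times the $\sigma$-length of the path, even after multiplication by $(\sigma'(X'')/\sigma'(X'))^{\pm1}$. Hence
$$|K(X,X')|\le\frac C{|S\sigma'(X')|},\qquad\int|\partial_XK(X,X')|\,|dX'|\le\frac C{|S\sigma'(X)|}.\tag{3.1}$$
On a path starting at $X_0$, the equation $\mathsf L\phi=\mathsf r$ is equivalent to
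$$\phi=f-\int_{X_0}^XK\,\bigl(\tfrac{15}4\kappa S\partial_S+b\bigr)\phi\,dX',\qquad f=\phi(X_0)+\phi'(X_0)K(X,X_0)+\int_{X_0}^XK\mathsf r\,dX'.\tag{3.2}$$
We allow $X_0=\infty$, in which case the term with $\phi'(X_0)$ is omitted.

**Lemma 3.1.** *Let $I_1=\int|dX/\sigma'|$ and $I_2=\int|b\,dX/(S\sigma')|$ along the path. If $\rho\ge CI_1$ and the disc of radius $\rho$ lies in the sector, then (3.2) has a unique bounded solution, and*
$$|\phi-f|\le C(I_1/\rho+I_2)\,e^{CI_2}\sup_X\|f\|_\rho.$$

*Proof.* Consider the terms of the Neumann series with $n$ derivatives and $l$ factors $b$. Estimate each derivative on a disc of radius $\rho/n$. The integrations are ordered along the path, so these terms contribute at most
$$\frac{(CI_1)^n}{n!}\Bigl(\frac n\rho\Bigr)^n\frac{(CI_2)^l}{l!}\sup_X\|f\|_\rho.$$
Summing gives the estimate. The same bound gives uniqueness. $\square$

If the path ends at infinity, $\phi$ has a limit there by dominated convergence.

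### 3.2 Pentagon relations

For large $X$ we have $\sigma\sim\frac34X^{5/2}$. For $j\in\mathbb Z$, define the $j$th sector by $|\arg(S\sigma)-j\pi|<\frac\pi2$, and put
$$W_j=X^{(\kappa-1)/2}(1+X)^{-1/4}e^{-(-1)^jS\sigma}.$$
For even $j$ we use Subsection 3.1 with $-\sigma$ in place of $\sigma$.

Every distant point with $|\arg(S\sigma)-j\pi|\le\frac{3\pi}2-\delta$ is reached from infinity in the $j$th sector by a progressive path, with $I_1,I_2\to0$ as the point goes to infinity. By Cauchy's theorem, the terms of the Neumann series do not depend on the path. Lemma 3.1 therefore assigns to each $f(S)$ a solution $\psi_jf$ of (2.7), with $\psi_jf/W_j\to f$ in the sectors $j-1$, $j$ and $j+1$.

For any solution $\psi$, Lemma 3.1 with finite $X_0$ shows that the limit $d_j\psi=\lim\psi/W_{j+1}$ exists in the $j$th sector. It is independent of the direction, because the derivative of the quotient is $O(X^{-3/2})$ by (3.1). For a fixed $\rho$,
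$$|d_j\psi|\le e^{C|S|}\bigl(\|\psi|_{X=0}\|_\rho+\|\partial_X\psi|_{X=0}\|_\rho\bigr).\tag{3.3}$$

By construction, $d_j\psi_j=0$ and $d_{j\pm1}\psi_j=1$. Solutions are single-valued in $X$, so $\psi_{j+5}=iq\,\psi_j$ and $d_{j+5}=(iq)^{-1}d_j$. The *Stokes operators* $v_j=d_{j+1}\psi_{j-1}$ are therefore 5-periodic in $j$.

**Proposition 3.2.** *We have*
$$\psi_{j-1}=\psi_{j+1}+\psi_jv_j,\tag{3.4}$$
$$1+v_{j-1}v_j=iq\,v_{j+2},\qquad1+v_jv_{j-1}=iq^{-1}v_{j+2}.\tag{3.5}$$

*Proof.* Apply the difference of the two sides of (3.4) to a fixed $f$. The result is a solution annihilated by $d_j$ and $d_{j+1}$, and it is holomorphic in $\kappa$ on any given disc. If it were not identically zero, we could divide it by a power of $\kappa$ and obtain a non-zero solution at $\kappa=0$ with the same property.

At $\kappa=0$, however, (2.7) is an ordinary differential equation, and $d_{j+1},d_j$ are the coordinates in its basis $\psi_j1,\psi_{j+1}1$. This proves (3.4). Applying $d_{j-1}$ gives $d_{j-1}\psi_{j+1}=-v_j$. Applying $d_{j-2}$ and $d_{j+2}$, and using periodicity, gives (3.5). $\square$

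Put $\mathsf T_+=-iv_2$, $\mathsf T_-=-iv_3$ and $\mathsf B=v_0$. The cases we need are
$$1-\mathsf T_+\mathsf T_-=iq\mathsf B,\qquad1-\mathsf T_-\mathsf T_+=iq^{-1}\mathsf B,\tag{3.6}$$
$$\psi_{-1}=\psi_0\mathsf B+\psi_1,\qquad\psi_2\mathsf B=\psi_0\mathsf B+\psi_1(1+q^{-1}\mathsf T_-).\tag{3.7}$$

### 3.3 Asymptotic series

**Lemma 3.3.** *Near every direction with $\pm\varphi\in(-\frac{3\pi}2,\frac\pi2)$, we have $|\mathsf T_\pm f|\le C\|f\|_\rho$ for some fixed $\rho$. The symbol $\mathsf m_\pm(S,z)=e^{sz}\mathsf T_\pm e^{-sz}$ satisfies, locally uniformly in $z$,*
$$\Bigl|\mathsf m_\pm-\sum_{k<N}\mathsf m_{\pm,k}(z)S^{-k}\Bigr|\le C^{N+1}N!\,|S|^{-N},\qquad\mathsf m_{\pm,0}=e^{\pm2\pi i\beta z}.\tag{3.8}$$
*The operator $\sum_kS^{-k}\mathsf m_{\pm,k}(-\partial_s)$ is the monodromy of formal solutions of (2.9) around $y=\pm1$.*

*Proof.* The function $\sigma$ is a polynomial in $\sqrt{1+X}$ with critical values $0,\pm\frac12$. It maps $(-1,0)$ onto $(-\frac12,0)$, and its inverse extends to both half-planes. It is real on $[-1,\infty)$ and has positive imaginary part on the upper side of $(-\infty,-1)$. Hence the inverse maps the lower half-plane into $\Im X>0$, and the upper one into $\Im X<0$.

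For $0<\vartheta<\pi$, the line $-\frac14+e^{i\vartheta}\mathbb R$ therefore lifts to a path in $X$. This path comes from infinity with $\arg\sigma=\vartheta+\pi$, crosses $(-1,0)$, and returns with $\arg\sigma=\vartheta-2\pi$. In the $y$-plane it is a positive loop around $1$ based at $0$.

For $\mathsf T_+$, choose $|\varphi+\vartheta|<\frac\pi2$. The path is then progressive and leads from sector $1$ to sector $-2$. It continues $W_1$ to $-qW_{-1}$. Since $v_2=(iq)^{-1}d_{-2}\psi_1$, the function $\mathsf T_+f$ is the final value of the solution of (3.2) with initial value $f$.

For $\mathsf T_-$, use $-\sigma$ and $|\varphi+\vartheta-\pi|<\frac\pi2$. The path then leads from sector $2$ to sector $-1$ and encircles $y=-1$. In both cases Lemma 3.1 gives the first claim.

The formal solution with initial value $e^{-sz}$ is
$$e^{-sz}\Bigl(\frac{1+y}{1-y}\Bigr)^{-\beta z}\sum_kH_kS^{-k},\qquad H_0=1.$$
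Identify the universal cover of $\mathbb C\setminus\{\pm1\}$ with the unit disc in a coordinate $t$ vanishing at the base point. Choose $r<1$ so that the lifted loop lies in $|t|<r$. There $\partial_tH_{k+1}=(\mathsf D'+kE)H_k$ and $H_{k+1}(0)=0$, where the function $E$ and the coefficients of the second order operator $\mathsf D'$ are bounded. Cauchy's inequalities and induction give
$$|H_k|\le C^kk!\,(r-|t|)^{-k}.$$

The sum truncated at $k=N$ thus solves $\mathsf L\phi=\mathsf r$ with $|\mathsf r|\le C^{N+1}N!\,|S^{-N}e^{-sz}|$ on the whole path. Lemma 3.1, applied to its difference from the true solution, gives (3.8). The last claim holds because the formal monodromy is a series in $S^{-1}$ and $\partial_s$, determined by its action on exponentials. $\square$

### 3.4 Weber limit

Put $g=(60S)^{-1/2}$ and $X=4g\xi$. In the variables $(\xi,S)$, equation (2.7) becomes
$$\partial_\xi^2\psi=\bigl[\tfrac14\xi^2+g\xi^3-\kappa\partial_S+2\kappa g\partial_\xi-6\kappa g^2(\xi\partial_\xi+\Delta)\bigr]\psi.\tag{3.9}$$
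Call a ray $\arg X=\chi$, with $|\chi|<\pi$, *$j$-admissible* if both $\varphi+2\chi$ and $\varphi+\frac52\chi$ differ from $j\pi$ by less than $\frac\pi2$. Such a ray is progressive inward for $W_j$ and outward for $W_{j+1}$.

**Lemma 3.4.** *(a) Let $f=O(S^Ne^{\nu s})$. On a $j$-admissible ray, $\psi_jf$ and $\partial_\xi\psi_jf$ are $O(S^{N'}e^{\nu s+(-1)^jS/2}e^{-\delta|\xi|^2})$. If admissible rays exist for $j=\pm1$, then $\mathsf Bf=O(S^{N'}e^{\nu s-S})$. The exponent $N'$ is locally bounded in $\nu$ and does not depend on $\Delta$.*

*(b) Near $\varphi=0$, let $f=e^{\nu s}S^{-A}(1+o(1))$ and $\mu=\mu_\beta$. Then*
$$\mathsf Bf=\Bigl(\frac{i\sqrt{2\pi}}{\Gamma(\frac12+\mu)}+o(1)\Bigr)(60S)^\mu e^{-S}f.$$

*Proof.* For given $\nu'$, put $\mu=\beta\nu'$ and
$$U_\pm=X^{\frac{\kappa-1}2}(1+X)^{-\frac14}\Bigl(\frac{1+y}{1-y}\Bigr)^{\pm\mu+\frac\kappa2}e^{\pm S\sigma+(\nu'\pm\frac\beta2)s}.$$
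At fixed $\xi$ we have $U_\pm\sim2^{\kappa-1}e^{\nu's}(g\xi)^{\mp\mu-1/2}e^{\pm\xi^2/4}$.

Write $\psi_jf=U_\pm S^{-A}H$, with the upper sign for odd $j$ and with $\nu'=\nu\mp\frac\beta2$. In (a), take $A=-N$. Then $H$ solves an equation of the form (2.8), with $p=O(|X|+|X|^{-1})$ and $b=O(1+|X|^{-2})$.

Fix a large $r$. On the part $|\xi|\ge r$ of the ray, $I_1=O(\ln|S|)$ and $I_2=O(r^{-2})+o(1)$. Lemma 3.1 with $\rho=|S|^{1/2}$ shows that $H$ is bounded there. Together with (3.1), it also shows that $H-H(\infty)$ and $X\partial_XH$ are $O(r^{-2})+o(1)$ at $|\xi|=r$.

The function $\Upsilon=2^{1-\kappa}e^{-\nu's}S^Ag^{\pm\mu+1/2}\psi_jf$ therefore has bounded Cauchy data at a fixed value of $\xi$. The iterates of the Cauchy problem obtained from (3.9) are bounded by $C^nn^n/(2n)!$. So $\Upsilon$ is bounded on compact sets of $\xi$, which proves the first part of (a).

For $j=-1$, write $\psi_{-1}f=U_-S^{-A}g^{-2\mu}\tilde H$ on a $1$-admissible ray. Lemma 3.1, applied outward from $|\xi|=r$, shows that $\tilde H(\infty)$ is bounded. This is the bound on $\mathsf Bf$.

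For (b), take $\chi=\mp\frac\pi2$ for the two rays. Since $\Upsilon$ is bounded in a sector, $\partial_S\Upsilon\to0$. Every limit of $\Upsilon$ as $S\to\infty$ thus solves Weber's equation $\Upsilon''=(\frac14\xi^2-\mu)\Upsilon$. It behaves as $\xi^{-\mu-1/2}e^{\xi^2/4}$ on $\arg\xi=-\frac\pi2$, so it equals $e^{i\pi(\mu+1/2)/2}D_{-\mu-1/2}(i\xi)$, where $D$ is the parabolic cylinder function.

On $\arg\xi=\frac\pi2$, this function is
$$\xi^{\mu-1/2}e^{-\xi^2/4}\Bigl(\frac{i\sqrt{2\pi}}{\Gamma(\frac12+\mu)}+O(\xi^{-2})\Bigr).$$
Hence $\tilde H(\infty)=i\sqrt{2\pi}/\Gamma(\frac12+\mu)+O(r^{-2})+o(1)$. Let $r\to\infty$. $\square$

## 4 Borel plane

Differentiation in $z$ lowers $a$ by one. We may therefore assume that $\Re a$ is as large as needed.

### 4.1 Volterra equation

By (3.8) and Watson's theorem,
$$\mathsf m_\pm(S,z)=e^{\pm2\pi i\beta z}+\int_0^\infty e^{-s\zeta}\,\mathsf k_\pm(\zeta,z)\,d\zeta.\tag{4.1}$$
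The integral is taken along a ray in the half-plane $\pm\Im(\zeta/\beta)>0$. For $z$ in any bounded set, $\mathsf k_\pm$ is holomorphic when $\zeta$ lies in the union $\mathbb H_\pm$ of this half-plane and a small disc about $0$.

Under the Borel transform, $-\partial_s$ becomes multiplication by $z$. Proposition 2.7 therefore says that $\hat Z_\nu$ is a formal solution of
$$\bigl(e^{\pm2\pi i\beta z}-e^{\mp2\pi i\beta\nu}\bigr)\hat Z_\nu(z)+\int_{-\nu}^z\mathsf k_\pm(z-z',z')\,\hat Z_\nu(z')\,dz'=0.\tag{4.2}$$

Put $t=z+\nu$. The first coefficient has simple zeros exactly at $t\in\beta^{-1}\mathbb Z$. On $\mathbb H_\pm\cap\mathbb D$, division by a non-vanishing function turns (4.2) into
$$\mathcal Tf:=tf(t)-\int_0^t\mathsf k(t,t')f(t')\,dt'=0.$$
The leading order of this equation forces $\mathsf k(0,0)=A$.

Write $\mathcal T=\mathcal T_0-\mathcal K$, where $\mathcal T_0$ has the constant kernel $A$. Its inverse is
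$$\mathcal T_0^{-1}f=\frac ft+At^{A-1}\int_0^tt'^{-A-1}f(t')\,dt'.$$
On compact star-shaped subsets, $|f|\le|t|^{\gamma-1}$ with $\gamma\ge\Re A$ implies $|\mathcal T_0^{-1}\mathcal Kf|\le C|t|^\gamma/\gamma$. So the series $\sum_j(\mathcal T_0^{-1}\mathcal K)^jt^{A-1}$ converges, holomorphically in all parameters. The formal solution is unique up to a factor, so this series is proportional to $\hat Z_\nu$. The same expansion gives
$$|f|\le|t|^\gamma,\quad\gamma\ge\Re A+\tfrac12\qquad\Longrightarrow\qquad|\mathcal T^{-1}f|\le C|t|^{\gamma-1},\tag{4.3}$$
with $C$ independent of $\gamma$.

Thus $F$ is Borel regular in $\mathbb H_\pm\cap\mathbb D$, and likewise with $\beta^{-1}$ in place of $\beta$. For $\kappa\notin\mathbb R$, these four domains cover $\mathbb D$. For real $\kappa$, they miss only part of a diameter of the disc $|t|<\min_\Omega|\omega|$, and Hartogs' lemma supplies this disc. Hence $F$ is Borel regular in $\mathbb D$.

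We also record a consequence of (4.2). Let $z_*+\nu\in\mathbb D$ lie in the half-plane $\pm\Im(\zeta/\beta)>0$, and put $f_*=\int_{-\nu}^{z_*}e^{-sz}\hat Z_\nu\,dz$. Apply $\mathsf T_\pm$ under the integral sign, truncate (4.1) at $\zeta=z_*-z$, and use (4.2). This gives
$$(\mathsf T_\pm-e^{\mp2\pi i\beta\nu})f_*=O(e^{-sz_*}),\qquad|\arg s(z_*+\nu)|\le\tfrac\pi2-\delta.\tag{4.4}$$

### 4.2 Structure of singularities

**Lemma 4.1.** *Let $\kappa\notin\mathbb R$, $\omega\in\Omega$, $\nu_n=\nu-n\omega$ and $A_n=a+\nu_n^2/2$. Assume that $\Re A_n>1$ and $A_n\notin\mathbb Z$ for $0\le n\le N$. Then $\hat Z_\nu$ continues along both sides of the cut. Near $-\nu_n$, with $n\le N$, each continuation is a holomorphic function plus a multiple of $\hat Z_{\nu_n}$. Between $-\nu$ and $-\nu_{N+1}$,*
$$\hat Z_\nu^+=\sum_{n=0}^NC_n\hat Z^-_{\nu_n},\qquad C_0=1,\tag{4.5}$$
*with constant $C_n$.*

*Proof.* By symmetry we may take $\omega=\beta^{-1}$. A thin neighborhood of this ray lies in one of the domains $\mathbb H_\pm$. Away from the points $-\nu_n$, equation (4.2) is a Volterra equation of the second kind. It therefore continues $\hat Z_\nu$ along the ray, with small detours on either side, holomorphically in the parameters. Each $\hat Z_{\nu_n}$ solves the same equation with lower limit $-\nu_n$.

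Put $z=-\nu_n+\rho\omega t$ with small $\rho>0$. The equation becomes
$$tf-\int_{-1/2}^t\mathsf k(t,t')f(t')\,dt'=\mathsf r(t),\qquad\mathsf k=A_n+O(\rho),$$
where $\mathsf k$ and $\mathsf r$ are holomorphic for $|t|,|t'|\le2$. Look for $f=f_0+Cu$, where $f_0$ has absolutely summable Taylor coefficients and $u=t^{A_n-1}(1+O(\rho))$ is proportional to $\hat Z_{\nu_n}$. The left side then defines a bounded map $\ell^1\oplus\mathbb C\to\ell^1$.

At $\rho=0$, this map sends $t^j$ to $(1-\frac{A_n}{j+1})t^{j+1}+\mathrm{const}$, and it sends $u$ to a non-zero constant. It is therefore invertible, and remains so for small $\rho$. Uniqueness for Volterra equations gives the stated local form.

Finally, suppose that a linear combination of lateral continuations vanishes just before $-\nu_n$. Since $A_n\notin\mathbb Z$, its holomorphic part at $-\nu_n$ is zero. So it is a multiple of $\hat Z_{\nu_n}$ on the next interval. Induction on $n$ gives (4.5). $\square$

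### 4.3 Stokes constants

We now prove Theorem 2.2 for $\kappa\notin\mathbb R$. By symmetry take $\omega=\beta$, and work near the direction $\varphi=0$. Let $\mathcal N$ be the space of functions that are $O(e^{\nu s-(N+\delta)S})$ for some $\delta>0$. By Lemma 3.3 and (3.6), it is invariant under $\mathsf T_\pm$ and $\mathsf B$. We compute modulo $\mathcal N$.

For $0\le n\le N$, put
$$Y_n^\pm=\int_{-\nu_n}^{-\nu+(N+1/2)\beta}e^{-sz}\hat Z^\pm_{\nu_n}(z)\,dz.$$
Moving the endpoint slightly off the cut changes $Y^\pm_n$ by an element of $\mathcal N$. So (4.4) gives $\mathsf T_\pm Y_n^\pm=e^{\mp2\pi i\beta\nu_n}Y_n^\pm$.

Since $Y_n^-\sim Z_{\nu_n}$, the $Y^-_n$ are linearly independent. By (4.5), the $Y_n^+$ span the same space. This space is therefore invariant under $\mathsf T_\pm$, and hence under $\mathsf B$.

The eigenvalues $e^{2\pi i\beta\nu}q^{-2n}$ of $\mathsf T_-$ are distinct, because $|q|\ne1$. Relations (3.6) imply $\mathsf T_-\mathsf B=q^{-2}\mathsf B\mathsf T_-$. Hence $\mathsf BY_n^-=b(\nu_n)Y_{n+1}^-$ for $n<N$. Lemma 3.4(b) and the identity $60S=\beta\varepsilon^{-2}$ give
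$$b(\nu)=\frac{i\sqrt{2\pi}\,\beta^{\mu_\beta}}{\Gamma(\frac12+\mu_\beta)}.$$

Now apply $\mathsf T_-\mathsf T_+=1-iq^{-1}\mathsf B$ to $Y_0^+=\sum C_nY_n^-$. The result is
$$(1-q^{-2n})\,C_n=iq^{-1}b(\nu_{n-1})\,C_{n-1}.$$
So (4.5) reads $\hat Z^+=E(\mathsf X_\beta)\hat Z^-$, where $E(0)=1$ and $E(q^{-2}t)=(1+q^{-1}t)E(t)$. Taking logarithms gives
$$\ln E(t)=\sum_{n\ge1}\frac{(-t)^n}{n(q^n-q^{-n})},$$
which is (2.2). The condition $A_n\notin\mathbb Z$ is removed by continuity in $a$.

### 4.4 Real $\beta^2$

Let $\beta_0^2$ be real, and let $z_0$ be a point of the cut allowed in Theorem 2.2. Choose a small disc containing $z_0$ and centered slightly on the $+$ side. For $\beta$ close to $\beta_0$ with $\kappa\notin\mathbb R$, the cut splits into two, along $\omega_1$ and $\omega_2=\pm\omega_1^{-1}$. Label them so that $\omega_1$ is met first from the $+$ side.

Crossing the first cut replaces $\hat Z_\nu$ by a finite combination of the $\hat Z_{\nu-n\omega_1}$. Each of these continues across its own cut in the direction $\omega_2$. So $\hat Z^+_\nu$ extends to the whole disc, and beyond the cuts it is given by the product of the two exponentials. The functional equation of $\Gamma$ shows that $\mathsf X_{\omega_1}$ and $\mathsf X_{\omega_2}$ commute. The product is therefore the right side of (2.2).

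Near the center of the disc, $\hat Z_\nu$ is jointly holomorphic in $(\beta,z)$ by Subsection 4.1. By Hartogs' lemma, $\hat Z_\nu^+$ is jointly holomorphic near $(\beta_0,z_0)$. The same argument applies to the functions $\hat Z^-$. Letting $\beta\to\beta_0$ completes the proof of Theorem 2.2. $\square$

### 4.5 Large order behavior

Let $\kappa\ne\pm1$, and let $\omega\in\Omega$ have smallest modulus. Then $\sin\pi\omega^2\ne0$. For generic $a$, near $-\nu+\omega$ the function $\hat Z_\nu$ is a holomorphic function plus a multiple of $\hat Z_{\nu-\omega}$, with jump
$$\frac{i\,(\mathsf X_\omega\hat Z)_\nu}{2\sin\pi\omega^2}.\tag{4.6}$$
For $\kappa\notin\mathbb R$ this is Lemma 4.1. For real $\kappa$ it follows by continuity: the negative Laurent coefficients of the single-valued remainder are holomorphic in $\beta$, and they vanish for non-real $\kappa$.

Cauchy's formula expresses $60^{-\nu^2/2}F_k/\Gamma(A+k)$ as the sum over $\omega$ of the integrals of $t^{-A-k}/2\pi i$ against (4.6) over initial segments of the cuts, up to an exponentially smaller error. Expanding $\hat Z_{\nu-\omega}$ and using Euler's beta integral gives Corollary 2.3.

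It remains to show that some singularity of smallest modulus is really present. Take $|\beta|\le1$.

- If $\kappa\ne1$, the numbers $\frac12+\mu_{\pm\beta}$ have sum $1-\kappa\notin\mathbb Z_{\le0}$. So they are not both poles of $\Gamma$. For $\kappa\neq\pm1$, one of the jumps (4.6) is therefore non-zero.
- If $\kappa=1$, these numbers are $\pm\nu$. They are both poles only when $\nu=0$.
- If $\kappa=\pm1$, the first jump is the limit of a sum of two terms (4.6), with opposite simple poles in $\beta$. When $\frac12+\mu_\omega$ is not a pole of $\Gamma$, this limit is a non-zero multiple of $\partial_\nu\hat Z_{\nu-\omega}$ plus less singular terms. So it does not vanish.
- If $\kappa=1$ and $\nu=0$, then $\sin(\pi\omega^2)\,\Gamma(\frac{1-\omega^2}2)\to2\pi$ in both terms. The jump is $i(2\pi)^{-1/2}\hat Z_{-1}\ne0$.

Thus the radius of convergence for $F$ is exactly $\min_\Omega|\omega|$. If all three series in (2.1) had a larger radius, so would $F$. The rest of Theorem 2.1 is proved in Appendix A.

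## Appendix A. Completion of the proof of Theorem 2.1

We expand the vector equation in words in the generators $L_{n\le1}$. We then show that the Borel transforms of the words decay faster than normal ordering can amplify them.

*Step 1 (gauge transformation).* The forms $(X^{-1}+\frac12)\,dX/\sigma'$ and $(X^{-2}-\frac38)\,dX/\sigma'$ have no residues. So there are rational functions $f_1,f_0$ of $y$, vanishing at $y=0$, such that
$$2S\sigma'\partial_X(\varepsilon f_1)=\kappa\frac{X^{-1}+\frac12}{4\varepsilon},\qquad2S\sigma'\partial_X(\varepsilon^2f_0)=\kappa\bigl(X^{-2}-\tfrac38\bigr).$$
The substitution $\boldsymbol\phi=e^{\varepsilon f_1L_1}e^{\varepsilon^2f_0L_0}\tilde{\boldsymbol\phi}$ changes neither the initial value nor the monodromy. It cancels the leading $L_1$ and $L_0$ terms of $\mathsf P$. Using $e^{-tL_1}L_{-k}e^{tL_1}=\sum_j\binom{k+1}j(-t)^jL_{j-k}$, we obtain
$$\mathsf L\tilde{\boldsymbol\phi}=\sum_\alpha S^{1-|\alpha|}Q_\alpha U_\alpha\tilde{\boldsymbol\phi}.$$

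We call the indices $\alpha$ *letters* and $|\alpha|\in\frac12\mathbb Z$ their *weights*. There are $O(|\alpha|)$ letters of each weight. The scalar operators have the form $Q_\alpha=y^3Q'_\alpha\partial_X+Q''_\alpha$, with $Q'_\alpha,Q_\alpha''$ holomorphic and bounded by $C^{|\alpha|}$ on compact subsets of $\{y\ne\pm1\}$. The monomials $U_\alpha$ and their smallest possible weights are:

| $U_\alpha$ | $L_{-k}$, $k\ge1$ | $L_1$ | $L_0$, $L_1^2$ | $L_0L_1$, $L_1L_0$ | $L_0^2$ |
|---|---|---|---|---|---|
| smallest weight | $1+\frac k2$ | $\frac32$ | $2$ | $\frac52$ | $3$ |

In every case,
$$\sum_{L_n\text{ in }U_\alpha}\Bigl(1-\frac n4\Bigr)\le\frac56\,|\alpha|.\tag{A.1}$$

For a word $w=\alpha_n\cdots\alpha_1$, let $|w|$ be its total weight and put $U_w=U_{\alpha_n}\cdots U_{\alpha_1}$. The monodromy around $y=1$ has symbol $\sum_w\mathsf m_wU_w$. Here $e^{-sz}\mathsf m_w$ is the final value of $\phi_n$ in the system
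$$\mathsf L\phi_0=0,\qquad\mathsf L\phi_i=S^{1-|\alpha_i|}Q_{\alpha_i}\phi_{i-1},$$
with initial values $\phi_0=e^{-sz}$ and $\phi_i=0$ for $i\ge1$.

*Step 2 (kernels).* Put $M=|w|$ and $M_i=|\alpha_1|+\dots+|\alpha_i|$, and substitute $\phi_i=C^{M_i}M^{-i}S^{i-M_i}\chi_i$. The vector $(\chi_i)$ solves $\mathsf L\chi=MQ\chi$. The matrix operator $Q$ has the same form as $Q_\alpha$, is independent of $S$, and has coefficients bounded independently of $w$ in the maximum norm.

Repeat the proof of Lemma 3.3 for this system. There are two changes.

- The $k$th step of the recursion costs $C(k+M)$ instead of $Ck$. The product of the first $N$ such factors is at most $C^{N+M}N!$.
- In (3.2) we integrate the new first order term by parts. We have $K(X,X)=0$ and $\partial_{X'}K=(2S\sigma'+p)K-1=O(1)$, and $y^3$ is integrable in $X$. So the new kernel adds $O(M)$ to $I_2$.

Hence the final value of $e^{sz}\chi_n$ satisfies (3.8) with the constant $C^{N+M}N!$. Its expansion starts at order $S^{-n}$, and $n!\le M^n$. Therefore $S^M\mathsf m_w$ also satisfies (3.8) with a constant $C^{N+M}N!$, on sectors independent of $w$.

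By Watson's theorem, the Borel transform of $S^M\mathsf m_w$ is $O(C^M)$ on compact star-shaped subsets of $\mathbb H_+$. Convolution with $\zeta^{M-1}/\Gamma(M)$ shows that the kernel of a non-empty word satisfies
$$|\mathsf k_w(\zeta,z)|\le C^{|w|}\,|\zeta|^{|w|-1}/\Gamma(|w|).\tag{A.2}$$

*Step 3 (solution).* By Proposition 2.7, the Borel transform of $Z_\nu|\Psi\rangle$ solves (4.2) with kernel $\mathsf k_++\sum_{w\ne\emptyset}\mathsf k_wU_w$. All weights are at least $\frac32$, so this formal solution is determined by its leading term. It equals
$$\sum_{l\ge0}\ \sum_{w_1,\dots,w_l\ne\emptyset}(-1)^l\bigl(\mathcal T^{-1}\mathcal K_{w_l}\cdots\mathcal T^{-1}\mathcal K_{w_1}\hat Z_\nu\bigr)\,U_{w_l}\cdots U_{w_1}|J\rangle,\tag{A.3}$$
where $\mathcal K_w$ is the integral operator with kernel $\mathsf k_w$, normalized in the same way as $\mathcal T$.

Now let $M=\sum|w_i|$, $\gamma_0=\Re A$ and $\gamma_i=\gamma_{i-1}+|w_i|-1$, so that $\gamma_i\ge\gamma_0+i/2$. By (A.2), the beta integral and (4.3), the scalar factor in (A.3) is bounded on compact sets by
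$$C^M\prod_{i=1}^l\frac{\Gamma(\gamma_{i-1})}{\Gamma(\gamma_i+1)}\le\frac{C^M\,2^l\,\Gamma(\gamma_0)}{l!\,\Gamma(\gamma_0+M-l)}\le\frac{C_1^M}{\Gamma(M)}.\tag{A.4}$$
There are at most $C^M$ terms of total weight $M$.

*Step 4 (normal ordering).* Let $\Pi$ be the functional that maps $\mathbb L_{-\lambda}L_0^{m_0}L_1^m$ to $h^{m_0}$, for fixed $\lambda$ and $m$, and maps all other ordered monomials to zero. The operators $\pi_h(L_n)=x^{1-n}\partial_x+(1-n)hx^{-n}$, $n\le1$, define a representation on $\mathbb C[x]$. On the generating element $u=\cdots e^{t_2L_{-2}}e^{t_1L_{-1}}e^{t_0L_0}e^{t_{-1}L_1}$ we have
$$\pi_0(u)x=t_{-1}+e^{t_0}\Bigl(x+\sum_{k\ge1}\bigl(t_k+P_k(t_1,\dots,t_{k-1})\bigr)x^{k+1}\Bigr),\qquad\pi_h(u)1\big|_{x=0}=e^{ht_0},$$
for some polynomials $P_k$.

The value $\Pi(u)$ is a constant times $t_{\lambda_1}t_{\lambda_2}\cdots e^{ht_0}t_{-1}^m$. It is therefore a polynomial in matrix elements of $\pi_0$, $\pi_{-1}$ and $\pi_h$. So $\Pi$ is a finite sum of matrix elements of tensor products of these representations. On a product of $N$ generators $L_{n_i}$, it is consequently bounded by $\bigl(C+C\sum|n_i|\bigr)^N$, locally uniformly in $h$.

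In a term of (A.3) we have $\sum|n_i|\le2M$. The functional $\Pi$ vanishes on this term unless $\sum n_i=m-|\lambda|$, and then (A.1) gives $N\le\frac56M+\frac m4$. After applying $\Pi$, the series (A.3) is thus dominated by
$$\sum_MC^MM^{5M/6}/\Gamma(M)<\infty.$$

Each term is $t^{A-1}$ times a holomorphic function of $t^{1/2}$. By the selection rule, only one parity occurs in the sum. Hence $F\,\varepsilon^{-|\lambda|-m}G_{\lambda,m}$ is Borel regular in $\mathbb H_+\cap\mathbb D$, holomorphically in $h$ and $\beta$. Divide by $F$, let $\beta$ run over $\Omega$, and apply Hartogs' lemma for real $\kappa$ as in Subsection 4.1. Finally, Cauchy's formula in $h$ gives (1.1). $\square$

## Appendix B. Proof of Theorem 2.4

*Step 1 (choice of directions).* Consider the ray $z=-\nu+\beta e^{i\theta}r$, where $r\ge0$ and $-\pi<\theta<0$. For $j=-1,0,1,2$ put
$$\eta_j=-\frac{j\pi+\theta}8,\qquad\chi_j=\frac{j\pi}2+\eta_j,\qquad\gamma_j=\arg\bigl((-1)^j\kappa e^{i\theta}\bigr)\in(-\pi,\pi].$$
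Note that $|\eta_j|<\frac\pi4$. Call $\theta$ *good* if $\kappa e^{i\theta}\notin\mathbb R$ and if, for each $j$, the numbers
$$0,\qquad4\eta_j,\qquad\eta_j\pm\tfrac\pi4,\qquad\gamma_j+2\eta_j\tag{B.1}$$
lie in an interval of length less than $\pi$. This is an open condition.

After subtraction of $2\eta_j$, the first four numbers lie in $(-\frac\pi2,\frac\pi2)$. So $\theta$ is good whenever $\kappa e^{i\theta}\in i\mathbb R$. If $\Re\kappa\ne0$, which is equivalent to $\Re c\ne13$, such a $\theta$ exists. Letting $\beta$ run over $\Omega$ then gives all the directions $i\omega$.

If $\Re\kappa=0$, we may assume $\arg\kappa=\frac\pi2$. Then every small negative $\theta$ is good. Indeed, $|\gamma_j|<\frac\pi2$ for even $j$, while for odd $j$ the numbers $|\eta_j|$ and $\gamma_j$ are close to $\frac\pi8$ and $-\frac\pi2$.

Fix a good $\theta$. For $|\arg S+\theta|\le\frac\pi2+\delta$, the ray $\arg\xi=\chi_j$ is $j$-admissible.

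*Step 2 (Borel transforms of solutions).* Put $\mathsf E_j=e^{S/2}\psi_j$ for odd $j$, and $\mathsf E_j=e^{S/2}\psi_j\mathsf B$ for even $j$. By Lemma 3.4(a), the symbol $e^{sz'}\mathsf E_je^{-sz'}$ and its $\xi$-derivative are $O(S^Ne^{-\delta|\xi|^2})$ on the $j$th ray. This holds in a sector of opening greater than $\pi$, for bounded $z'$.

Let $\mathsf n_j(\xi,\zeta,z')$ be the inverse Laplace transform of $s^{-N-2}$ times this symbol, and put
$$u_j(\xi,z)=\partial_z^{N+2}\int_{-\nu}^z\mathsf n_j(\xi,z-z',z')\,\hat Z_\nu(z')\,dz'.$$
This does not depend on $N$. It is holomorphic in $z$ in a cone around our ray and has Gaussian decay in $\xi$. It is bounded near the vertex if $\Re a$ is large. For $f_*$ as in (4.4), $\mathsf E_jf_*$ is the Laplace transform of a distribution that equals $u_j$ before $z_*$.

A Laplace transform that is $O(s^Ne^{-sz_*})$ along the central direction has zero density before $z_*$. So (3.7), (4.4) and Lemma 3.4(a) show that the Cauchy data at $\xi=0$ satisfy
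$$u_{-1}=u_0+u_1,\qquad u_2=u_0+(1+q^{-1}e^{2\pi i\beta\nu})\,u_1.\tag{B.2}$$

*Step 3 (energy estimate).* Work in $\mathcal H=L^2((0,L),e^{-2Rr}dr)$. In (3.9), the operator $-\kappa\partial_S$ becomes multiplication by $\kappa e^{i\theta}r-\mu_\beta$, and $g$ becomes a convolution operator $\mathbf g$. By Plancherel's theorem, $\|\mathbf g\|\le R^{-1/2}$, and the numerical range of $\mathbf g$ lies in the sector $|\arg(\cdot)-\frac\theta2|\le\frac\pi4$.

Fix $j$ and a large $r_0$. Put $\xi=\tau e^{i\chi_j}$ and
$$\Lambda=e^{i(\gamma_j/2+\eta_j)}\sqrt{|\kappa|\max(r,r_0)}.$$
By (B.1), $\Re\Lambda>0$. The function $u=u_j$ solves
$$-u''+\Lambda^2u+\mathcal Uu=\mathsf r,\qquad\mathcal U=\tfrac14e^{4i\chi_j}\tau^2+e^{5i\chi_j}\tau^3\mathbf g+\mathcal U_1,$$
where $\|\mathcal U_1u\|_{\mathcal H}\le C\|u\|_{\mathcal H}+CR^{-1/2}(1+\tau)\|u'\|_{\mathcal H}$. The right side is a constant times $(r_0-r)_+u$, so its norm is bounded independently of $L$.

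Below, unmarked norms are taken in $L^2(\mathbb R_+;\mathcal H)$. Constants $C$ are independent of $L$ and $r_0$, and constants $C'$ are independent of $L$. Put
$$M=\max_j\bigl\||\Lambda|^{1/2}u_j(0)\bigr\|_{\mathcal H},\qquad w=u-e^{-\tau\Lambda}u(0).$$

Since $w(0)=0$, we may integrate by parts in the quadratic form of the equation. The phases of its four main terms lie in the interval containing (B.1). For large $R$ and $r_0$, these terms absorb $\mathcal U_1$, and we get
$$\|w'\|^2+\|\tau w\|^2+\|\Lambda w\|^2\le C\bigl|\langle\mathsf r-\mathcal Ue^{-\tau\Lambda}u(0),w\rangle\bigr|\le(CM+C')\|w\|.$$
Hence $\|u\|+\|u'\|\le CM+C'$. The same bound follows for $\|(1+\tau)^{-3}\mathcal Uu\|$.

We also have $w'(0)=\int_0^\infty e^{-\tau\Lambda}(\mathsf r-\mathcal Uu)\,d\tau$. The Cauchy–Schwarz inequality therefore gives
$$\bigl\||\Lambda|^{-1/2}\bigl(\partial_\xi u_j(0)+e^{-i\chi_j}\Lambda u_j(0)\bigr)\bigr\|_{\mathcal H}\le Cr_0^{-1/2}M+C'.\tag{B.3}$$

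Here $e^{-i\chi_j}\Lambda=\pm e^{i\gamma_0/2}|\Lambda|$. For $j=-1,0,1,2$, the signs are $(+,+,-,-)$ if $\gamma_0>0$, and $(-,+,+,-)$ if $\gamma_0<0$. By (B.2), each pair of solutions with equal signs expresses all four with constant coefficients.

So every $u_j$ satisfies (B.3) with both signs. Subtracting the two inequalities gives $M\le Cr_0^{-1/2}M+C'$. For large $r_0$, it follows that $M$ is bounded independently of $L$.

*Step 4 (return to the block).* These estimates are uniform for nearby $\theta$. By (B.3) and the mean value inequality, $u_{-1}(0,z)$ and $\partial_\xi u_{-1}(0,z)$ have exponential growth in a cone. Their Laplace transforms, multiplied by $e^{-S/2}$, are the Cauchy data of a solution $\psi$ of (2.7) in a sector of opening greater than $\pi$.

Put $Z=d_0\psi$. Since $d_0\psi_{-1}=1$, estimate (3.3) gives
$$Z-f_*=d_0(\psi-\psi_{-1}f_*)=O\bigl(e^{C|s|-sz_*}\bigr),$$
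with $C$ independent of $z_*$. Near any direction of the sector, we can choose $z_*$ in the cone so that this difference is exponentially small compared with $e^{\nu s}$.

The truncated Laplace integral $f_*$ has the Gevrey-1 expansion $Z_\nu$. Hence so does $Z$, throughout the sector. By Watson's theorem, $F$ is Borel summable in the chosen direction. $\square$

## References

[1] N. Iorgov, K. Iwaki, O. Lisovyy, Yu. Zhuravlov, *Many-faced Painlevé I: irregular conformal blocks, topological recursion, and holomorphic anomaly approaches*, arXiv:2505.16803.

[2] H. Poghosyan, R. Poghossian, *A note on rank 5/2 Liouville irregular block, Painlevé I and the $\mathcal H_0$ Argyres–Douglas theory*, arXiv:2308.09623.

[3] H. Nagoya, *Irregular conformal blocks, with an application to the fifth and fourth Painlevé equations*, J. Math. Phys. 56 (2015), 123505.

[4] H. Nagoya, *Existence and uniqueness of irregular vectors of integer and half-integer ranks for the Virasoro algebra*, arXiv:2605.28002.

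[5] Z. Cheng, B. Haghighat, R. Senghaas, *Refined Argyres–Douglas free energies from geometry, matrix models and irregular blocks*, arXiv:2612.36402.

[6] K. Iwaki, M. Mariño, *Resurgent structure of the topological string and the first Painlevé equation*, SIGMA 20 (2024), 028.

[7] S. Alexandrov, M. Mariño, B. Pioline, *Resurgence of refined topological strings and dual partition functions*, SIGMA 20 (2024), 073; arXiv:2311.17638.

[8] K. Iwaki, N. Tamarin, *Resurgence and modularity in the first Painlevé equation*, arXiv:2610.38584.

[9] A. Kapaev, *Quasi-linear Stokes phenomenon for the Painlevé first equation*, J. Phys. A 37 (2004), 11149.

[10] S. Garoufalidis, A. Its, A. Kapaev, M. Mariño, *Asymptotics of the instantons of Painlevé I*, Int. Math. Res. Not. (2012), 561.

[11] D. Gaiotto, J. Teschner, *Irregular singularities in Liouville theory*, JHEP 12 (2012), 050; arXiv:1203.1052.

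[12] Y. Sibuya, *Global theory of a second order linear ordinary differential equation with a polynomial coefficient*, North-Holland, 1975.

[13] V. Fock, A. Goncharov, *The quantum dilogarithm and representations of quantum cluster varieties*, Invent. Math. 175 (2009), 223.

[14] X. Xu, *Quantum Stokes matrices and quantum Riemann–Hilbert–Birkhoff maps*, arXiv:2606.31809.

[15] W. Balser, *Formal power series and linear systems of meromorphic ordinary differential equations*, Springer, 2000.

[16] L. Hörmander, *An introduction to complex analysis in several variables*, North-Holland, 1990.
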